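# TARGET FRAGMENTATION OF THE NUCLEON WITH GLUON RADIATION TO ALL ORDERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the absorptive $K$-factor for $\gamma^*p\to nX$ in the pion cloud picture when every gluon radiated by the photon can rescatter on the neutron. The framework is the leading-logarithmic dipole cascade, at fixed coupling and large $N_c$, with full impact parameter dependence. The $p_t$-integrated $K$-factor has a positive lower bound independent of energy, virtuality and form factor. For the simplest profiles, with a pion-to-neutron opacity ratio of 2/3, the optimal bound is $2-\sqrt3$. At fixed $\ln Q^2/\ln(1/x)$ above the saturation line, this $K$-factor tends to a limit strictly between 0 and 1. At fixed $x$, screening falls only as $(\ln Q^2)^{-1/2}$, with an explicit coefficient. In both limits the usual Glauber term is a vanishing fraction of the screening.

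## 1 Introduction

Pion exchange gives the spectrum of leading neutrons in $ap\to nX$ as

$$
\frac{d\sigma}{dz\,d^2p_t}=f(z,p_t)\,\sigma^{a\pi}_{\rm tot}\,K(z,p_t),\qquad
f=\sum_i\Big|\int\frac{d^2b}{2\pi}\,e^{-i{\bf p}_t\cdot{\bf b}}\psi_i(z,{\bf b})\Big|^2 .
\tag{1}
$$

Here $z$ and $p_t$ are the momentum fraction and transverse momentum of the neutron. The $\psi_i$ are the helicity components of the $\pi n$ wave function at separation ${\bf b}$. The factor $K$ describes absorption, and any error in it passes directly to a pion structure function fitted to such spectra (for a recent fit see [1]).

Following Nikolaev, Speth and Zakharov [2], D'Alesio [3] and D'Alesio and Pirner [4] calculated $K$ from one Glauber rescattering of the photon's $q\bar q$ pair. They found that screening persists at large $Q^2$, with $1-K\propto1/F_2$. Carvalho et al. [5] use the same formula with a saturation model.

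Rescattering of radiated gluons, described by enhanced diagrams, is less settled. Kaidalov et al. [6] estimate it at about 15% and take the flat energy dependence of the HERA yields as evidence that it is small. Kopeliovich et al. [7] attach an independent absorption factor to each gluon. The closest work is that of Levin and Tapia [8], who derived a nonlinear evolution equation for this process. From asymptotic and numerical solutions they report a survival probability that decreases with energy and can be as small as $10^{-3}$.

We sum the eikonal and fan diagrams and derive three results for the cross section integrated over impact parameter: a lower bound at all energies, eq. (10), the high-energy limit, eq. (19), and the Bjorken limit, eq. (22).

## 2 Absorptive corrections with gluon radiation

We keep the stripping picture of [3], but replace the $q\bar q$ pair by the set of dipoles $d_j$ that it has produced by the time of the collision [9]. A dipole $d=({\bf x},{\bf y})$ has size $r=|{\bf x}-{\bf y}|$ and centre ${\bf B}$. The cascade develops over the interval

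$$\tau=(\alpha_sN_c/\pi)\ln(x_0/x_\pi),\qquad x_\pi=x_{\rm Bj}/(1-z),$$

and $\mathbb E$ denotes the average over it. Dipoles scatter independently, with real elastic $S$-matrices $s_\pi$ and $s_n$. The latter includes the rapidity difference between pion and neutron. With the pion at the origin,

$$S_\pi=\prod_js_\pi(d_j),\qquad S_n({\bf b})=\prod_js_n(d_j-{\bf b}).$$

For a function $\phi$ of the parent dipole, and for any profile $s$, define

$$
\sigma\{\phi\}=2\int d\xi\,d^2r\,|\Psi_{q\bar q}(\xi,r)|^2\int d^2B\,\phi ,\qquad
N_\tau[s]=1-\mathbb E\prod_js(d_j),\qquad \sigma[s]=\sigma\{N_\tau[s]\}.
$$

Thus $\sigma[s_\pi]=\sigma_{\rm tot}^{\gamma^*\pi}$. As in [3,10], the pion enters with weight $2(1-S_\pi)$. The neutron survives at ${\bf b}$ in the amplitude and at ${\bf b}'$ in its conjugate. Hence

$$
K(z,p_t)=\overline k\equiv\frac1f\sum_i\int\frac{d^2b\,d^2b'}{(2\pi)^2}\,e^{-i{\bf p}_t\cdot({\bf b}-{\bf b}')}\psi_i({\bf b})\psi_i^*({\bf b}')\,k({\bf b},{\bf b}'),
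\tag{2}
$$

$$
k=\frac{\sigma\{\mathbb E[(1-S_\pi)S_n({\bf b})S_n({\bf b}')]\}}{\sigma[s_\pi]}=\frac{\sigma[s_\pi u]-\sigma[u]}{\sigma[s_\pi]},
\tag{3}
$$

where $u(d)=s_n(d-{\bf b})s_n(d-{\bf b}')$. Clearly $0\le k\le1$. The $p_t$-integrated factor $K(z)$ is the average of $k({\bf b},{\bf b})$ with weight $\sum_i|\psi_i|^2$. At $\tau=0$, and to first order in $1-s_n$, this is the formula of [3]. Expressing a tagged cross section through nonlinear evolution is the idea of [8,11].

We use three standard properties of the cascade [9,12,13].

(i) The mean $P_t\phi=\mathbb E\sum_j\phi(d_j)$ after an interval $t$ obeys the BFKL equation. For $0<{\rm Re}\,\gamma<1$,

$$
P_t\,r^{2\gamma}=e^{t\chi(\gamma)}r^{2\gamma},\qquad
\chi(\gamma)=\sum_{j\ge0}\Big[\frac1{j+\gamma}+\frac1{j+1-\gamma}-\frac2{j+1}\Big].
$$

(ii) $N_\tau[s]$ obeys the Balitsky–Kovchegov equation, whose integral form is

$$
N_\tau=P_\tau(1-s)-\int_0^\tau dt\,P_{\tau-t}W_t,\qquad
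W_t=\int\frac{d^2w}{2\pi}\,\frac{r^2\,N_t({\bf x},{\bf w})N_t({\bf w},{\bf y})}{|{\bf x}-{\bf w}|^2|{\bf w}-{\bf y}|^2}.
\tag{4}
$$

(iii) For every Möbius map $g$ of the transverse plane, $N_\tau[s](gd)=N_\tau[s\circ g](d)$.

To specify the input, measure lengths in units of a hadronic radius and set

$$\Delta({\bf x},{\bf y})=\frac{|{\bf x}-{\bf y}|^2}{(1+{\bf x}^2)(1+{\bf y}^2)}\le1 .$$

Its square root is the chordal distance on the Riemann sphere. We allow any continuous profiles, symmetric in the endpoints, with

$$
c_1\Delta\le-\ln s_\pi\le c_2\Delta,\qquad 0<-\ln s_n\le c_n\Delta,\qquad 0<c_1\le c_2\le2c_n .
\tag{5}
$$

The last inequality can always be met by enlarging $c_n$. These conditions express colour transparency and the $r^2/B^4$ tail of two-gluon exchange with a colour-neutral hadron. The $\psi_i$ need only be bounded and decay exponentially.

Since $\Delta(d-{\bf b})\le(1+b)^4\Delta(d)$, all profiles in (3) satisfy $1-s\le A\Delta$, with $A$ polynomial in $b$ and $b'$. This bound propagates. For $0<\beta<1$,

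$$
N_t[s]\le P_t(1-s)\le A\,P_t\Delta^\beta\le(16/3)^2A\,e^{t\chi(\beta)}\Delta^\beta .
\tag{6}
$$

To check the last step, let $E_{\bf e}=\Delta({\bf x},{\bf y})/[\Delta({\bf x},{\bf e})\Delta({\bf y},{\bf e})]\ge\Delta$. Because $E_\infty=r^2$, rotating the sphere shows that $E_{\bf e}^\beta$ is an eigenfunction of $P_t$ for every point ${\bf e}$. So $P_t\Delta^\beta\le e^{t\chi(\beta)}E_{\bf e}^\beta$. Among three equidistant points on a great circle, at least one has both $\Delta({\bf x},{\bf e})\ge3/16$ and $\Delta({\bf y},{\bf e})\ge3/16$. Choosing that point gives (6).

## 3 Bound on absorption in $\gamma p\to nX$ and $\gamma^*p\to nX$

The number of dipoles grows with energy, so one might expect $K\to0$. This does not happen, because the cross section always remains sensitive to the opacity of the target.

Consider first $s=e^{-\lambda\Delta}$. By (iii), $N_\tau[s]$ depends on the dipole only through $\Delta\equiv1/\cosh^2\eta$. Call it $n_\lambda(\eta)$. A representative dipole has endpoints $\pm e^{-\eta}$ on the real axis. Dilation by $e^\ell$ sends its $\eta$ to $\eta-\ell$, and multiplies the $\Delta$ of any dipole by at most $e^{2|\ell|}$. Therefore

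$$n_\lambda(\eta-\ell)\le n_{\lambda e^{2|\ell|}}(\eta).$$

By its definition $n_\lambda$ is smooth and concave in $\lambda>0$, and vanishes at $\lambda=0$. The right side is thus at most $e^{2|\ell|}n_\lambda(\eta)$, so $n_\lambda$ is Lipschitz in $\eta$. Letting $\ell\to0$ gives, almost everywhere,

$$
|\partial_\eta n_\lambda|\le2\lambda\,\partial_\lambda n_\lambda .
\tag{7}
$$

Now fix the vector ${\bf x}-{\bf y}$, and let $\mathcal A(\eta_0)$ be the area of the region $\eta({\bf B})<\eta_0$, with $\eta\ge0$. Treat the endpoints as complex numbers and form

$$J=\frac1{x-y}\begin{pmatrix}x+y&-2xy\\2&-(x+y)\end{pmatrix}.$$

One finds $\det J=-1$ and ${\rm tr}\,J^\dagger J=4/\Delta-2=2\cosh2\eta$. Hence $\eta=\ln\|J\|$. The matrix $J$ is holomorphic in $B$, so $\eta$ is subharmonic. At infinity $\eta=2\ln|B|+O(1)$, so the flux of $\nabla\eta$ through any level curve is at most $4\pi$.

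The Cauchy–Schwarz and isoperimetric inequalities, combined as in Carleman's length–area argument [14], now give

$$
4\pi\mathcal A'\ \ge\ \oint|\nabla\eta|\,dl\oint\frac{dl}{|\nabla\eta|}\ \ge\ \Big(\oint dl\Big)^2\ \ge\ 4\pi\mathcal A .
\tag{8}
$$

Let $\sigma_r(\lambda)=\int d^2B\,n_\lambda$. By (6) this is finite and $n_\lambda(\infty)=0$. Equations (7) and (8) yield

$$
2\lambda\,\sigma_r'(\lambda)\ge\int d\eta\,|\partial_\eta n_\lambda|\,\mathcal A'\ge\int d\eta\,|\partial_\eta n_\lambda|\,\mathcal A
=\int d^2B\int_{\eta({\bf B})}^\infty d\eta\,|\partial_\eta n_\lambda|\ge\sigma_r(\lambda).
\tag{9}
$$

So $\sigma_r(\lambda)/\sqrt\lambda$ is nondecreasing, for every energy and every dipole size.

Return to the general profiles (5), with ${\bf b}'={\bf b}$ and fixed $r$. The numerator in the first form of (3) can only decrease if we replace the pion opacity $-\ln s_\pi$ by $c_1\Delta$ and the neutron opacity by $c_n\Delta$. The combined opacity is then

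$$c_1\Delta(d)+2c_n\Delta(d-{\bf b}),$$

a convex combination of two translates of $(c_1+2c_n)\Delta$. The functional $\int d^2B\,N_\tau$ is concave in the opacity and invariant under translations. The numerator is therefore at least

$$
\sigma_r(c_1+2c_n)-\sigma_r(2c_n)\ge\Big(\sqrt{1+\frac{c_1}{2c_n}}-1\Big)\sqrt{\frac{2c_n}{c_2}}\;\sigma_r(c_2),
$$

where (9) was used twice. The denominator is at most $\sigma_r(c_2)$. Averaging over $r$ and ${\bf b}$, we obtain

$$
\boxed{\ \frac{\sqrt{2c_n+c_1}-\sqrt{2c_n}}{\sqrt{c_2}}\ \le\ K(z)\ \le\ 1\ }
\tag{10}
$$

This holds for all energies, all $z$ and all form factors. The weight $|\Psi_{q\bar q}|^2$ was arbitrary, so real photons are included.

For $s_n=e^{-c_n\Delta}$ and the quark counting value $c_1=c_2=\frac23c_n$, the bound is

$$K(z)\ge2-\sqrt3\simeq0.268,$$

however opaque the neutron is.

When $c_1=c_2$, the constant in (10) is the best possible one that depends only on $c_1/c_n$. At $\tau=0$ and large $\lambda$ one has $\sigma_r(\lambda)\simeq\pi^{3/2}r\sqrt\lambda$, and the displacement ${\bf b}$ becomes irrelevant. A dipole of fixed size thus approaches equality as the opacities grow at fixed ratio.

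## 4 Cross sections for $\gamma^*p\to nX$ at large $Q^2$

Let $L=\ln Q^2$. Define $\gamma$ by $\chi'(\gamma)=L/\tau$ and put $\omega=1-\gamma$. The ratio $\chi(\gamma)/\gamma$ has its unique minimum $v\simeq4.88$ at $\gamma_c\simeq0.63$, and $L=v\tau$ is the saturation line. We study two limits:

- **(I)** $\tau\to\infty$ at fixed $L/\tau>v$. Then $\gamma\in(\gamma_c,1)$ is fixed.
- **(II)** $L\to\infty$ at fixed $\tau>0$. Then $\omega\simeq\sqrt{\tau/L}\to0$ and $\omega\chi(\gamma)\to1$.

In both, $\tau/\omega\to\infty$. Below, $C$ denotes constants that stay fixed in the limit.

### 4.1 Mellin representation

Define

$$M_\gamma\phi=\int\frac{d^2x\,d^2y}{\pi\,r^{2+2\gamma}}\,\phi,\qquad H(\gamma)=2Q^{2\gamma}\int d\xi\,d^2r\,|\Psi_{q\bar q}|^2r^{2\gamma}.$$

Property (i) gives

$$
\sigma\{P_t\phi\}=\int\frac{d\nu}{2\pi}\,H(\gamma+i\nu)\,e^{t\chi(\gamma+i\nu)-(\gamma+i\nu)L}\,M_{\gamma+i\nu}\phi .
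\tag{11}
$$

For massless quarks the longitudinal and transverse impact factors are

$$H_L\propto\frac{4^\gamma\,\Gamma(1+\gamma)^4\,\Gamma(2-\gamma)^2}{\Gamma(2+2\gamma)\Gamma(4-2\gamma)},\qquad H_T=\frac{(1+\gamma)(2-\gamma)}{2\gamma(1-\gamma)}H_L .$$

For $\frac12\le\gamma<1$, both satisfy $|H(\gamma+i\nu)|\le H(\gamma)$ and $\int d\nu\,|H(\gamma+i\nu)|\le CH(\gamma)$. Also $H(\gamma+i\nu)/H(\gamma)\to1$ as $\nu/\omega\to0$.

We need the Hardy–Littlewood–Sobolev inequality [15]: for $0<\mu<2$ and $p=4/(4-\mu)$,

$$\int d^2x\,d^2y\,\frac{g({\bf x})g({\bf y})}{|{\bf x}-{\bf y}|^{\mu}}\le C\|g\|_p^2 .$$

Taking $g=(1+{\bf x}^2)^{-\beta}$ and $\mu=2+2\gamma-2\beta$ shows that

$$
M_\gamma\Delta^\beta<\infty\qquad\text{for}\quad\tfrac12<\gamma<\beta<1+\gamma .
\tag{12}
$$

To bound the nonlinear term, fix $\gamma\in(\gamma_c,1)$ and choose $a$ with $\gamma<2a<\min\{1,\chi(\gamma)/v\}$. Since $N_t\le N_t^{a/\gamma_c}$, eq. (6) with $\beta=\gamma_c$ gives

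$$
N_t\le CA^{a/\gamma_c}e^{avt}\Delta^a .
\tag{13}
$$

Insert this in $W_t$ and use

$$\frac{\Delta({\bf x},{\bf w})^a}{|{\bf x}-{\bf w}|^2}\le\frac{g_{\bf w}({\bf x})}{(1+{\bf w}^2)^a},\qquad g_{\bf w}=|{\bf x}-{\bf w}|^{2a-2}|{\bf x}|^{-2a}.$$

For $\mu=2\gamma$, the norm $\|g_{\bf w}\|_p$ is finite because $\gamma<2a<2-\gamma$. By scaling, $\|g_{\bf w}\|_p^2=C|{\bf w}|^{-2\gamma}$. The remaining integral $\int d^2w\,|{\bf w}|^{-2\gamma}(1+{\bf w}^2)^{-2a}$ converges. Thus

$$
e^{-t\chi(\gamma)}M_\gamma W_t\le CA^{2a/\gamma_c}e^{-\kappa t},\qquad\kappa=\chi(\gamma)-2av>0 .
\tag{14}
$$

Next we factor out the saddle point. With

$$D=\frac{H(\gamma)\,e^{\tau\chi(\gamma)-\gamma L}}{\sqrt{2\pi\tau\chi''(\gamma)}},\qquad I_t(\phi)=\frac{e^{t\chi(\gamma)}\,\sigma\{P_{\tau-t}\phi\}}{D},$$

eq. (4) reads

$$
\sigma[s]/D=I_0(1-s)-\int_0^\tau dt\,e^{-t\chi(\gamma)}I_t(W_t).
\tag{15}
$$

The series for $\chi$ shows that $\chi''$ is of order $\omega^{-3}$ and that

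$$\chi(\gamma)-{\rm Re}\,\chi(\gamma+i\nu)\ge\frac{\nu^2}{\omega(\omega^2+\nu^2)} .$$

For $t\le\tau/2$, the integrand of $I_t$ is therefore suppressed by $e^{-\tau\nu^2/4\omega^3}$ when $|\nu|\le\omega$, and by $e^{-\tau/4\omega}$ otherwise. The second region is negligible in both limits. For $t>\tau/2$ we use only the integrability of $H$. So, for $\phi\ge0$,

$$
I_t(\phi)\le CM_\gamma\phi\quad(t\le\tau/2),\qquad I_t(\phi)\le C\sqrt{\tau/\omega^3}\,M_\gamma\phi\quad(t\le\tau).
\tag{16}
$$

Finally, hold $t/\omega$ fixed and put $\nu=\nu'/\sqrt{\tau\chi''}$. At fixed $\nu'$ we have $\nu/\omega\to0$. The exponent, relative to its value at $\nu=0$, is $-\nu'^2/2+O(\sqrt{\omega/\tau})$. Dominated convergence gives

$$
I_t(\phi)=(1+o(1))\,M_\gamma\phi,
\tag{17}
$$

provided $M_{\gamma+i\nu}\phi/M_\gamma\phi\to1$ as $\nu/\omega\to0$.

### 4.2 The high-energy limit

In limit (I), the proviso holds by continuity in $\nu$. Equations (14) and (16) dominate the integral in (15) for $t\le\tau/2$ and make the rest $O(\sqrt\tau e^{-\kappa\tau/2})$. Hence

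$$
\sigma[s]/D\to\Phi_\gamma[s]\equiv M_\gamma(1-s)-\int_0^\infty dt\,e^{-t\chi(\gamma)}M_\gamma W_t .
\tag{18}
$$

This is the analogue of the prefactor known ahead of a one-dimensional Fisher–KPP front [16].

The two terms in (18) do not cancel. Replace $1-s$ by $\epsilon(1-s)$, with $0<\epsilon<1$. This lowers $\sigma[s]$ and replaces $A$ by $\epsilon A$ in (14), so

$$\Phi_\gamma[s]\ge\epsilon M_\gamma(1-s)-C\epsilon^{2a/\gamma_c}.$$

Since $2a>\gamma>\gamma_c$, the right side is positive for small $\epsilon$ unless $s\equiv1$.

The factor $D$ drops out of (3), and $0\le k\le1$ lets us pass to the limit in (2):

$$
\boxed{\ K(z,p_t)\to\overline{k_\gamma},\qquad k_\gamma=\frac{\Phi_\gamma[s_\pi u]-\Phi_\gamma[u]}{\Phi_\gamma[s_\pi]}\ }
\tag{19}
$$

Likewise $K(z)$ tends to the average $K_\gamma(z)$ of $k_\gamma({\bf b},{\bf b})$.

Screening survives in this limit. Give each dipole two independent marks, with probabilities $1-s_\pi$ and $1-u$. Both marks certainly occur if one dipole carries both, so

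$$\Big(1-\prod s_\pi\Big)\Big(1-\prod u\Big)\ge1-\prod\big[1-(1-s_\pi)(1-u)\big].$$

It follows that

$$1-k_\gamma\ge\frac{\Phi_\gamma[1-(1-s_\pi)(1-u)]}{\Phi_\gamma[s_\pi]}>0 .$$

Together with (10), this proves $0<K_\gamma(z)<1$ for every $\gamma\in(\gamma_c,1)$.

### 4.3 The Bjorken limit

In limit (II) we also assume that the input has the usual small-dipole limit,

$$r^{-2}\int d^2B\,(1-s_\pi)\to g_\pi\qquad(r\to0).$$

By (5), $g_\pi>0$. For $\phi\ge0$ write $\hat\phi=r^{-2}\int d^2B\,\phi$. Then

$$M_{\gamma+i\nu}\phi=\int\frac{d^2r}{\pi r^2}\,r^{2(\omega-i\nu)}\hat\phi .$$

For $\gamma\ge3/4$, the region $r>1$ contributes at most $M_{3/4}\phi$. Suppose this is bounded, and that $\hat\phi$ is bounded with limit $\hat\phi(0)$ at $r=0$. Then $\omega M_\gamma\phi\le C$, and

$$
(\omega-i\nu)M_{\gamma+i\nu}\phi\to\hat\phi(0)\qquad(\omega\to0,\ |\nu|\le\omega).
\tag{20}
$$

With (17), this gives $I_0(1-s_\pi)\simeq g_\pi/\omega$.

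For the nonlinear term, $\hat W_t$ is an autocorrelation:

$$\hat W_t({\bf r})=\int\frac{d^2x\,d^2w}{2\pi}\,G_t({\bf x},{\bf w})\,G_t({\bf x}+{\bf r},{\bf w}),\qquad G_t=\frac{N_t({\bf x},{\bf w})}{|{\bf x}-{\bf w}|^2}.$$

By (6), $G_t\le C\Delta^{3/4}/|{\bf x}-{\bf w}|^2$ for $t\le\tau$. This majorant is square integrable by (12). Thus $G_t\to G_0$ in $L^2$ as $t\to0$, and $\hat W_t$ is uniformly bounded. Translations are continuous in $L^2$, so

$$\hat W_t({\bf r})\to\|G_0\|_2^2/2\pi=\tfrac12M_1[(1-s)^2]$$

as $t$ and $r$ tend to zero together. Also $M_{3/4}W_t$ is bounded, by (14).

We can therefore use (17) and (20) at fixed $t/\omega$. Change variables to $t/\omega$ in (15). The bounds (16) justify the limit under the integral, and the range $t>\tau/2$ is exponentially small. We find

$$
\sigma[s]/D=I_0(1-s)-\tfrac12M_1[(1-s)^2]+o(1).
\tag{21}
$$

The numerator of $1-k$ is $\sigma[s_\pi]+\sigma[u]-\sigma[s_\pi u]$. Its three $I_0$ terms combine into $I_0[(1-s_\pi)(1-u)]$. The argument is at most $C\Delta^{3/2}$, so by (12) and (17) this tends to $M_1[(1-s_\pi)(1-u)]$. The identity

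$$(1-s)-\tfrac12(1-s)^2=\tfrac12(1-s^2)$$

then reduces the whole numerator, divided by $D$, to $\frac12M_1[(1-s_\pi^2)(1-u^2)]$.

All constants above grow at most polynomially with $b$ and $b'$, so the limit may again be taken inside (2):

$$
\boxed{\ 1-K(z,p_t)=\sqrt{\frac{\tau}{\ln Q^2}}\,\big[\,\overline Z+o(1)\big],\qquad
Z({\bf b},{\bf b}')=\int\frac{d^2x\,d^2y}{2\pi g_\pi}\,\frac{(1-s_\pi^2)(1-u^2)}{|{\bf x}-{\bf y}|^4}\ }
\tag{22}
$$

For $K(z)$ the coefficient is the average of $Z({\bf b},{\bf b})$, which is strictly positive. It involves only the input profiles. These appear squared, as they should for a gluon–gluon dipole at large $N_c$.

### 4.4 Comparison with the Glauber term

The eikonal prescription of [3,4,5] multiplies separate pion and neutron amplitudes of the parent dipole. Even if each is fully evolved, it gives

$$0\le1-k_{\rm eik}\le\frac{\sigma\big\{N_\tau[s_\pi]\,\big(N_\tau[s_n(\cdot-{\bf b})]+N_\tau[s_n(\cdot-{\bf b}')]\big)\big\}}{\sigma[s_\pi]} .$$

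In limit (I), the product of amplitudes is at most $Ce^{2av\tau}\Delta^{2a}$ by (13). Equations (11), (12) and (18) give $1-k_{\rm eik}=O(\sqrt\tau e^{-\kappa\tau})$.

In limit (II), the product is at most $C\Delta^{3/2}$, whose Mellin transform is analytic for $\frac12<{\rm Re}\,\gamma<\frac32$. Moving the contour past $\gamma=1$, where $H$ has at most a simple pole, bounds the numerator by $C/Q^2$. For the sum of polarizations, $1-k_{\rm eik}=O(1/F_2^\pi)$, which is the behaviour used in [3]. By (21) this equals $O(e^{-2\sqrt{\tau L}})$ up to a power of $L$.

## 5 Discussion of the $K$-factors and of factorization

The two treatments give the following screening, $1-K(z)$.

| Limit | Glauber term | With gluon radiation |
|---|---|---|
| $x\to0$ at fixed $L/\tau>v$ | vanishes as a power of $x$ | tends to a constant in $(0,1)$ |
| $Q^2\to\infty$ at fixed $x$ | $O(1/F_2^\pi)$ | proportional to $\sqrt{\tau/\ln Q^2}$ |

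Enhanced diagrams thus supply asymptotically all of the screening, yet by (10) they cannot extinguish the neutron yield. For the profiles (5), values of $K(z)$ as low as the $10^{-3}$ reported in [8] would require $c_1\ll c_n$. Shadowing that extends above the saturation scale is known for nuclei [17]. Equations (19) and (22) give its exact form for the tagged neutron spectrum.

Factorization is partly restored. The limit (19) is the same for transverse and longitudinal photons, and depends on $x$ and $Q^2$ only through $L/\tau$. A weak energy dependence of the yield is therefore compatible with dominant enhanced diagrams. The effective flux is $f\,\overline{k_\gamma}$, however. An analysis of the $p_t$-integrated yield that corrects only for Glauber rescattering underestimates $F_2^\pi$ by the factor $K_\gamma(z)$ in this limit.

The results are exact within the model of Section 2. That model omits running coupling, subleading logarithms, $\rho$ and $a_2$ exchange, neutron migration [6] and rescattering of the coloured pion remnant [7]. We have not treated proton beams. Equation (10) relies on perturbative power tails in impact parameter, which confinement eventually cuts off as $x\to0$ at fixed $Q^2$. Equations (19) and (22) are asymptotic, and we have not evaluated their accuracy at HERA or EIC energies.
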